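\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{letteredinner}{Theorem}
\newenvironment{lettered}[1]{\renewcommand\theletteredinner{#1}\letteredinner}{\endletteredinner}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{Div}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\title{Weierstrass sets on graphs without reduced divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borz\`i proved that the rank Weierstrass set of a vertex of a simple graph lies inside its functional Weierstrass set, as conjectured by Kang, Matthews and Peachey. We give a short proof from the definitions, consisting of one pointwise minimum and one induction. It uses neither reduced divisors nor any other result on linear systems. We also give direct proofs of Borz\`i's two realization theorems for these sets.
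\end{abstract}

\section{Introduction}

The Weierstrass semigroup of a point $P$ on a smooth projective curve has two descriptions. It consists of the pole orders of the rational functions whose only pole is $P$. It also consists of the integers $n$ at which the dimension of the linear system $|nP|$ jumps. The two agree by linear algebra.

In the divisor theory of graphs of Baker and Norine \cite{BN}, both descriptions make sense, but linear algebra is no longer available and they define different sets. For a vertex $P$ of a graph $G$, these are the \emph{functional} and the \emph{rank Weierstrass set}
\begin{align*}
H_f(P)&=\{n\in\N : \exists f\colon V(G)\to\mathbb{Z},\ \Delta_Pf=-n,\ \Delta_vf\geq 0 \text{ for } v\neq P\},\\
H_r(P)&=\{n\in\N : r(nP)>r((n-1)P)\},
\end{align*}
where $\Delta$ is the Laplacian and $r$ is the Baker--Norine rank (see Section~\ref{sec:prelim}). Kang, Matthews and Peachey \cite{KMP} conjectured the following inclusion, and Borz\`i \cite[Theorem 3.4]{Bor} proved it. Our main purpose is to simplify its proof.

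\begin{lettered}{A}[Theorem \ref{thm:A}]
The inclusion $H_r(P)\subseteq H_f(P)$ holds at each vertex $P$ of a simple graph.
\end{lettered}

The proof in \cite{Bor} rests on the existence and uniqueness of reduced divisors \cite[Proposition 3.1]{BN}, on the fact that they detect empty linear systems, and on a lemma of Baker \cite[Lemma 2.7]{Bak} about the drop of the rank. From these, three lemmas produce a divisor that certifies the rank of $(n-1)P$ and avoids $P$, and an argument from \cite[Theorem 2.4]{KMP} concludes. Another proof can be assembled from the theory of rank-determining sets \cite{Luo}, or from its version for finite graphs in \cite[Lemma 1.5]{DG}. Both of these are also proved with reduced divisors.

Our proof needs no prior result. Suppose that a divisor can be moved so as to put a chip on any one neighbour of $P$. We take the pointwise minimum of the functions that perform these moves. It puts a chip either on $P$ or on all the neighbours at once, and in the second case $P$ borrows from them. Theorem A follows by an induction that trades $P$ for its neighbours.

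What we contribute is this argument, not the statements. The conclusion of our Lemma \ref{lem:neighbours} is implicit in the proof of \cite[Lemma 3.2]{Bor}, and is essentially a special case of the lemma of van Dobben de Bruyn and Gijswijt cited above. That linear systems are closed under pointwise minima is standard: see Haase, Musiker and Yu \cite[Lemma 4]{HMY}, where the sign convention is opposite. The base case of our induction is the argument of \cite[Theorem 2.4]{KMP}, and reducing a question on ranks to one on single chips is an idea found in \cite[Proposition 3.1]{Luo}.

For completeness we also reprove the other two lettered theorems of \cite{Bor}. There they are derived from Theorem A, from the Weierstrass sets of complete bipartite graphs, and from two formulas for gluing graphs at a vertex. Here they are checked directly, and Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C} are independent of one another.

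\begin{lettered}{B}[Theorem \ref{thm:B}]
A subset of $\N$ is a functional Weierstrass set of a graph if and only if it is an additive submonoid, and of a simple graph if and only if it is a numerical semigroup.
\end{lettered}

\begin{lettered}{C}[Theorem \ref{thm:C}]
Given integers $e_1\geq\dots\geq e_n\geq0$ with partial sums $s_i=e_1+\dots+e_i$, the set $\{0,s_1,\dots,s_{n-1}\}\cup(s_n+\N)$ is a rank Weierstrass set of a simple graph.
\end{lettered}

\section{Preliminaries}\label{sec:prelim}

This section contains only definitions, and follows the conventions of \cite{Bor}. We have $0\in\N$, and a \emph{numerical semigroup} is an additive submonoid of $\N$ with finite complement. Graphs are finite, connected and loopless. A graph is \emph{simple} if it has at least two vertices and no multiple edges. We write $\mathcal{N}(v)$ for the set of neighbours of a vertex $v$.

A \emph{divisor} on $G$ is a formal sum $D=\sum_v D(v)\,v$ over the vertices, with integer coefficients, and its \emph{degree} is $\sum_vD(v)$. Divisors are compared coefficientwise, and $\Div_+^k(G)$ is the set of divisors $E\geq0$ of degree $k$. Functions on $V(G)$ are integer-valued, and $\one_A$ is the characteristic function of a set $A$ of vertices. The \emph{Laplacian} of $f$ is the divisor $\Delta f$ whose coefficient at $v$ is
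\[ \Delta_vf=\sum_{\text{edges } vw}\big(f(v)-f(w)\big). \]
It does not change when a constant is added to $f$. The \emph{linear system} $|D|$ is the set of divisors $D+\Delta f$ that are $\geq0$. The \emph{rank} $r(D)$ is the largest $k\in\N$ such that $|D-E|\neq\emptyset$ for all $E\in\Div_+^k(G)$, or $-1$ if $|D|=\emptyset$.

\section{The inclusion of $H_r(P)$ in $H_f(P)$}\label{sec:A}

Throughout this section, $P$ is a vertex of a simple graph $G$.

\begin{lemma}\label{lem:neighbours}
If $D$ is a divisor with $|D-Q|\neq\emptyset$ for all $Q\in\mathcal{N}(P)$, then $|D-P|\neq\emptyset$.
\end{lemma}

\begin{proof}
For each $Q\in\mathcal{N}(P)$ choose $f_Q$ with $D+\Delta f_Q\geq Q$ and $f_Q(P)=0$. Put $f=\min_Q f_Q$ and $F=D+\Delta f$. Whenever $f(v)=f_Q(v)$, we have
\begin{equation}\label{eq:min}
F(v)=(D+\Delta f_Q)(v)+\sum_{w\in\mathcal{N}(v)}\big(f_Q(w)-f(w)\big),
\end{equation}
and all terms on the right are nonnegative. Every $v$ admits such a $Q$, so $F\geq0$.

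If $f(Q)<f_Q(Q)$ for some $Q$, then \eqref{eq:min} at $v=P$ gives $F\geq P$. Otherwise, \eqref{eq:min} at $v=Q$ gives $F(Q)\geq1$ for every $Q\in\mathcal{N}(P)$, and since $G$ is simple,
\[ F+\Delta\one_{\{P\}}=F-\sum_{Q\in\mathcal{N}(P)}Q+\deg(P)\,P\geq P. \qedhere \]
\end{proof}

\begin{theorem}\label{thm:A}
The inclusion $H_r(P)\subseteq H_f(P)$ holds at each vertex $P$ of a simple graph.
\end{theorem}

\begin{proof}
Let $n\in\N\setminus H_f(P)$ and $k=r(nP)\geq0$. We show by induction on $E(P)$ that $|(n-1)P-E|\neq\emptyset$ for all $E\in\Div_+^k(G)$. This gives $r((n-1)P)\geq k$, so $n\notin H_r(P)$.

If $E(P)=0$, choose $f$ with $nP-E+\Delta f\geq0$. Then $\Delta_vf\geq0$ for $v\neq P$, and $\Delta_Pf\geq-n$. The last inequality is strict because $n\notin H_f(P)$, so $(n-1)P-E+\Delta f\geq0$.

If $E(P)>0$, the inductive hypothesis for $E-P+Q$ says that $|nP-E-Q|\neq\emptyset$, for each $Q\in\mathcal{N}(P)$. By Lemma \ref{lem:neighbours}, $|nP-E-P|\neq\emptyset$.
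\end{proof}

\begin{remark}
We used only that $P$ has a neighbour and lies on no multiple edge. Multiple edges elsewhere are harmless, if the sum in \eqref{eq:min} is taken over the edges at $v$. Multiple edges at $P$ cannot be allowed in general \cite[Remark 3.5]{Bor}: on two vertices joined by two edges, $3\in H_r(P)$ while $H_f(P)=2\N$.
\end{remark}

\section{Realizing functional Weierstrass sets}\label{sec:B}

The graphs in this section are those of \cite[Corollaries 4.3 and 4.4]{Bor}, and the inequalities \eqref{eq:bip} come from the proof of \cite[Lemma 3.9]{Bor}. Only the verification is shorter.

\begin{theorem}\label{thm:B}
A subset of $\N$ is a functional Weierstrass set of a graph if and only if it is an additive submonoid, and of a simple graph if and only if it is a numerical semigroup.
\end{theorem}

\begin{proof}
The set $H_f(P)$ is a submonoid because $\Delta$ is linear. Let $G$ be simple. As $G$ is connected, every divisor of degree zero is the Laplacian of a rational-valued function. Clearing denominators, we find $h$ with $\Delta_vh\geq1$ for all $v\neq P$. For $Q\in\mathcal{N}(P)$, the functions $h$ and $h+\one_{\{Q\}}$ show that $H_f(P)$ contains two consecutive integers, so it is cofinite.

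Conversely, let $M$ be a submonoid of $\N$. It has finitely many positive generators $n_1,\dots,n_d$, with $d=0$ if $M=\{0\}$. Join a vertex $P$ to new vertices $P_1,\dots,P_d$, using $n_i$ edges for $P_i$. If $f(P)=0$, then $\Delta f=\sum_in_if(P_i)(P_i-P)$. Hence $H_f(P)=M$.

Now suppose that $c+\N\subseteq M$ for some $c\geq1$. Take a vertex $P$ and disjoint sets $A_i$, $B_i$ of new vertices with $|A_i|=n_i$ and $|B_i|=c$. Join each vertex of $A_i$ to $P$ and to all of $B_i$. This graph is simple, and the functions $\one_{A_i\cup B_i}$ show that $M\subseteq H_f(P)$.

For the other inclusion, let $f(P)=0$ and $\Delta_vf\geq0$ for $v\neq P$. Then $-\Delta_Pf=\sum_i\sigma_i$, where $\sigma_i=\sum_{v\in A_i}f(v)$, so it suffices to show that each $\sigma_i$ lies in $M$. Let $a=\min_{A_i}f$. The conditions at the vertices $w\in B_i$, and at a vertex of $A_i$ where $f=a$, give
\begin{equation}\label{eq:bip}
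n_if(w)\geq\sigma_i\geq n_ia,\qquad a\geq\sum_{w\in B_i}\big(f(w)-a\big).
\end{equation}
In particular $a\geq0$. If $\sigma_i=n_ia$, we are done. Otherwise $f(w)>a$ for all $w\in B_i$, so $\sigma_i\geq a\geq c$, and again $\sigma_i\in M$.
\end{proof}

\section{Realizing rank Weierstrass sets}\label{sec:C}

Here we quote one result, also needed in \cite{Bor}. On a graph of genus $g=|E(G)|-|V(G)|+1$, every divisor $D$ of degree at least $g$ has $|D|\neq\emptyset$. This is immediate from the Riemann--Roch theorem \cite[Theorem 1.12]{BN}. As in \cite[Theorem 5.3]{Bor}, our graph is a union of pieces of genus $e_i-1$ meeting at $P$.

\begin{theorem}\label{thm:C}
Given integers $e_1\geq\dots\geq e_n\geq0$ with partial sums $s_i=e_1+\dots+e_i$, the set $\{0,s_1,\dots,s_{n-1}\}\cup(s_n+\N)$ is a rank Weierstrass set of a simple graph.
\end{theorem}

\begin{proof}
Deleting zero terms does not change the set, and a sequence of zeros gives the same set as the sequence $(1)$. So assume $e_n\geq1$. Take disjoint paths $T_1,\dots,T_n$, where $T_i$ has $e_i$ vertices, and form $G$ by joining a new vertex $P$ to all their vertices. The subgraph $G_i$ induced on $T_i\cup\{P\}$ has genus $e_i-1$.

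For $k\in\N$ put $t=\min(k,n)$ and $m_k=s_t+k-t$, with $s_0=0$. The numbers $m_0<m_1<\cdots$ list the given set, so it suffices to prove that $r(mP)\geq k$ if and only if $m\geq m_k$.

Let $m\geq m_k$ and $E\in\Div_+^k(G)$. Let $E_i$ be the part of $E$ on $T_i$, and $I=\{i:E_i\neq0\}$, so that $|I|\leq t$. For $i\in I$, the divisor $(\deg E_i+e_i-1)P-E_i$ has degree $e_i-1$, so its linear system on $G_i$ is nonempty. The same holds on $G$, since a function on $G_i$ can be extended by its value at $P$. Adding these divisors gives $|m'P-E|\neq\emptyset$ for
\[ m'=k+\sum_{i\in I}(e_i-1)\leq k+s_t-t\leq m. \]
Thus $r(mP)\geq k$.

Conversely, let $r(mP)\geq k$. Choose $Q_i\in T_i$, and $f$ with $f(P)=0$ and
\[ mP+\Delta f\geq Q_1+\dots+Q_t+(k-t)P. \]
At any vertex $v\in T_i$ where $f$ takes its minimum $a$ on $T_i$, we have
\[ 0\leq\Delta_vf=a-\sum_{w\in\mathcal{N}(v)\cap T_i}\big(f(w)-a\big). \]
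So $a\geq0$, and if $a=0$ then $f$ vanishes along the whole path $T_i$. For $i\leq t$ the latter would contradict $\Delta_{Q_i}f\geq1$, so $f\geq1$ on $T_1,\dots,T_t$. Comparing coefficients at $P$ now gives $m-(k-t)\geq\sum_{v\neq P}f(v)\geq s_t$, that is, $m\geq m_k$.
\end{proof}

\end{document}
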